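\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=black,linkcolor=black]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\cb}{\underline{\mathbf{b}}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Mon}{\mathcal{M}}
\newcommand{\Leb}{\operatorname{Leb}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{proposition}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\title[Optimal sum-product exponents for Katz-Tao sets]{Optimal exponents in the $ABC$ sum-product problem for Katz-Tao sets}
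\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $A,B,C \subset [0,1]$ be $\delta$-separated Katz-Tao sets with exponents $\alpha,\beta,\gamma$. For $\beta,\gamma \geq \alpha$, Orponen found the sharp condition on $|B|$ and $|C|$ which forces $\max_{c \in C}|A + cB|_{\delta} \geq \delta^{-\epsilon}|A|$ for some $\epsilon > 0$. We study the best value of $\epsilon$. We compute it exactly whenever $\gamma \geq 2\alpha$, and in a second range which includes $\alpha = \beta = \gamma \leq 2/3$ with $|C| \leq \delta^{-\alpha/2}$. For all exponents and all cardinalities we determine it up to a factor $2$. When $\alpha = \beta = \gamma$, the best $\epsilon$ vanishes quadratically at the threshold, so the bound suggested by the Szemer\'edi-Trotter theorem is false.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The $ABC$ sum-product problem concerns the growth of a set $A \subset \R$ under the operations $A \mapsto A + cB$, where $c$ is taken from a third set $C$. For finite sets, the Szemer\'edi-Trotter theorem \cite{ST} gives
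\[ \max_{c \in C}|A + cB| \gtrsim \min\{\sqrt{|A||B||C|},|A||B|\} \]
as soon as $|C|$ exceeds an absolute constant. In the $\delta$-discretised problem the size of $A + cB$ is measured by $|\cdot|_{\delta}$, the number of dyadic $\delta$-intervals it meets, and intervals must be ruled out by non-concentration hypotheses. Orponen and Shmerkin \cite{OS} proved growth under Frostman hypotheses on $B$ and $C$. Orponen \cite{O} then worked with the following condition from \cite{KT}, which imposes no lower bound on cardinality.

\begin{definition}
A set $P \subset \R$ is a \emph{Katz-Tao $(\delta,s,K)$-set} if $|P \cap B(x,r)|_{\delta} \leq K(r/\delta)^{s}$ for all $x \in \R$ and $r \geq \delta$.
\end{definition}

\begin{thm}[{\cite[Theorem 1.6]{O}}]\label{t:O}
Given $\alpha \in (0,1)$, $\beta,\gamma \in [\alpha,1]$ and $\eta > 0$, there is $\epsilon > 0$ with the following property for all small $\delta \in 2^{-\N}$. If $A,B,C \subset \delta\Z \cap [0,1]$ are Katz-Tao sets with exponents $\alpha,\beta,\gamma$ and constant $1$, and $|B|^{\gamma}|C|^{\beta}\delta^{\beta\gamma} \geq \delta^{-\eta}$, then some $c \in C$ satisfies $|\{a + cb : (a,b) \in G\}|_{\delta} \geq \delta^{-\epsilon}|A|$ for all $G \subset A \times B$ with $|G| \geq \delta^{\epsilon}|A||B|$.
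\end{thm}

The cardinality condition is sharp, but $\epsilon$ is not explicit. Our goal is the best possible amount of growth, with no restriction on the order of $\alpha,\beta,\gamma$.

\begin{definition}[Expansion exponent]\label{d:E}
Let $\alpha \in (0,1)$ and $\beta,\gamma,u,v,w \in (0,1]$. Non-empty sets $A,B,C \subset \delta\Z \cap [0,1]$ form a \emph{$(\delta,\tau)$-admissible triple} if they are Katz-Tao sets with exponents $\alpha,\beta,\gamma$, respectively, and constant $\delta^{-\tau}$, and
\[ |A| \leq \delta^{-\alpha w - \tau}, \qquad |B| \geq \delta^{-\beta u + \tau}, \qquad |C| \geq \delta^{-\gamma v + \tau}. \]
Let $\E$ be the supremum of those $\epsilon \in \R$ for which there are $\tau,\delta_{0} > 0$ with the following property. For every dyadic $\delta \leq \delta_{0}$ and every $(\delta,\tau)$-admissible triple, some $c \in C$ satisfies
\begin{equation}\label{expansion}
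|\{a + cb : (a,b) \in G\}|_{\delta} \geq \delta^{-\epsilon}|A|, \qquad G \subset A \times B, \ |G| \geq \delta^{\tau}|A||B|.
\end{equation}
\end{definition}

One always has $0 \leq \E \leq 1$. The main case is $w = 1$, where the bound on $|A|$ is automatic. Throughout the paper we write
\[ \bar{u} := 1 - u, \qquad \bar{v} := 1 - v, \qquad \xi := u + v - 1, \qquad S := \beta + \gamma - \alpha. \]
If $|B| = \delta^{-\beta u}$ and $|C| = \delta^{-\gamma v}$, the condition in Theorem \ref{t:O} reads $\xi \geq \eta/(\beta\gamma)$.

For $\beta,\gamma \geq \alpha$ there is a natural guess. Pack $B$ and $C$ into $[0,\delta^{\bar{u}}]$ and $[0,\delta^{\bar{v}}]$, the shortest intervals permitted. Then $BC \subset [0,\delta^{1 - \xi}]$, and after rescaling one sees sets of dimensions $\alpha,\beta,\gamma$ at scale $\delta^{\xi}$. If this is the worst case, the Szemer\'edi-Trotter numerology predicts
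\begin{equation}\label{guess}
\E \geq \min\{\beta,\tfrac{S}{2},1 - \alpha\} \cdot \xi.
\end{equation}
Our first result confirms \eqref{guess} for $\gamma \geq 2\alpha$, and gives the exact exponent.

\begin{thm}\label{t:A}
Let $w = 1$, $\beta \geq \alpha$, $\gamma \geq 2\alpha$ and $\xi > 0$. Then
\[ \E = \begin{cases} \min\{\beta,\tfrac{S}{2},1 - \alpha\} \cdot \xi, & \beta \leq \alpha + \gamma, \\[3pt] \max\{\tfrac{\beta\gamma}{\alpha + \gamma}\,\xi, \ \beta\xi - \alpha v\}, & \beta \geq \alpha + \gamma. \end{cases} \]
\end{thm}

The second result concerns $\beta \leq \alpha$.

\begin{thm}\label{t:B}
Let $w = 1$, $\beta \leq \alpha$ and $0 < \min\{\beta,S/2\} \leq 1 - \alpha$. Write $X := \beta\bar{u}$ and $Y := \beta + \gamma v - \alpha$. Then
\begin{equation}\label{Bformula}
\E \geq \max_{0 \leq \lambda \leq 1}\Big[\min\Big\{\frac{\lambda}{1 + \lambda},\frac{\lambda\beta}{S}\Big\}Y - \lambda X\Big].
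\end{equation}
Equality holds if $\gamma \geq \alpha + \beta$, and then $\E = (\beta Y/S - X)_{+}$. Equality also holds if $Y \leq S/2$.
\end{thm}

Since $\E = 0$ for $\xi \leq 0$ (see Corollary \ref{c:threshold}), the two theorems together compute $\E$ for $w = 1$, $\gamma \geq 2\alpha$ and all $\beta,u,v$.

\begin{remark}
Let $\alpha = \beta = \gamma \leq 2/3$ and $v \leq 1/2$. Then Theorem \ref{t:B} gives
\[ \E = \begin{cases} \alpha(\sqrt{v} - \sqrt{1 - u})^{2}, & v/4 \leq 1 - u \leq v, \\ \alpha(u + v/2 - 1), & 1 - u \leq v/4. \end{cases} \]
So \eqref{guess} is false in general. For instance, take $\alpha = 1/2$, $|B| = \delta^{-3/8}$ and $|C| = \delta^{-1/4}$. The prediction is $1/16$, and the true exponent is $(3 - 2\sqrt{2})/8 \approx 0.021$.
\end{remark}

The square roots come from sets whose dimension increases continuously as the scale decreases. Such sets are nearly extremal for every choice of parameters. To state this, let $\Mon_{t}$ be the family of non-decreasing functions $[0,1) \to [0,t]$, and abbreviate $\int f := \int_{0}^{1} f$. For non-decreasing $f,g \geq 0$, set
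\[ (f \star g)(z) := \sup\{f(x) + g(y) : x + y \leq z, \ f(x) > 0, \ g(y) > 0\}, \qquad z \in [0,1), \]
with $\sup \emptyset = 0$. One should think of $f(x)$ and $g(y)$ as the dimensions of $B$ and $C$ at scales $\delta^{x}$ and $\delta^{y}$.

\begin{thm}\label{t:C}
Let $\alpha \in (0,1)$ and $\beta,\gamma,u,v,w \in (0,1]$ be arbitrary. Define
\[ \omega := \inf \max\Big\{\beta u - \int f, \ \int \min\{f \star g,1\} - \alpha w, \ \int (\min\{f \star g,1\} - \alpha)_{+}\Big\}, \]
where the infimum is over $f \in \Mon_{\beta}$ and $g \in \Mon_{\gamma}$ with $\int g \geq \gamma v$. Then $\omega \leq \E \leq 2\omega$.
\end{thm}

The proof has two explicit consequences. The first removes the assumption $\beta,\gamma \geq \alpha$ from Theorem \ref{t:O}.

\begin{cor}\label{c:threshold}
Let $w = 1$. Then $\E > 0$ if and only if
\begin{equation}\label{threshold}
u + v > 1 \quad \text{and} \quad \beta u + \gamma v > \alpha + (\beta - \alpha)_{+}\bar{v} + (\gamma - \alpha)_{+}\bar{u}.
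\end{equation}
\end{cor}

For $\beta,\gamma \geq \alpha$ both inequalities say $\xi > 0$. The second consequence gives an explicit exponent in the whole range of Theorem \ref{t:O}.

\begin{cor}\label{c:explicit}
Let $w = 1$, $\beta,\gamma \geq \alpha$ and $\xi > 0$.
\begin{itemize}
\item[(a)] If $\kappa := \min\{\beta + \gamma - 2\alpha,1 - \alpha\} > 0$, then $\E \geq \frac{\beta}{\beta + \kappa}\,\kappa\xi$. If moreover $\xi \leq \kappa\min\{\bar{u},\bar{v}\}$, then $\E \leq \kappa\xi$.
\item[(b)] If $\alpha = \beta = \gamma$ and $\nu := \min\{u,v\}$, then
\[ \frac{\alpha\xi^{2}}{4\nu + 6\xi/(1 - \alpha)} \leq \E \leq \frac{\alpha\xi^{2}}{4(\nu - \xi)}, \]
where the upper bound is void for $\nu = \xi$. In particular, $\E = (1 + o(1))\alpha\xi^{2}/(4\nu)$ as $\xi/\nu \to 0$.
\end{itemize}
\end{cor}

\begin{remark}
Definition \ref{d:E} tolerates errors $\delta^{\tau}$ in the cardinalities. Hence, if $\E > \epsilon$ on a compact set of pairs $(u,v)$, then $\tau$ and $\delta_{0}$ can be chosen uniformly on that set. Thus Corollary \ref{c:explicit} contains Theorem \ref{t:O}. All our upper bounds are witnessed by $G = A \times B$.
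\end{remark}

\begin{remark}
We have not found the exact value of $\E$ in all cases. For $\gamma < 2\alpha$, outside the equality range of Theorem \ref{t:B}, our upper and lower bounds do not match in general. One open instance is $\alpha = \beta = \gamma = 1/2$ and $u = v = 3/4$.
\end{remark}

\subsection{Related work}
Explicit exponents were known in two situations, both through the Furstenberg set estimate of Ren and Wang \cite{RW}.

First, suppose $\gamma \leq \min\{\alpha + \beta,2 - \alpha - \beta\}$. The incidence theorem of Demeter and O'Regan \cite{DO}, which builds on work of Demeter and Wang \cite{DW} and Wang and Wu \cite{WW}, yields
\begin{equation}\label{DObound}
\max_{c \in C}|A + cB|_{\delta} \geq \delta^{o(1)}|A||B|(\delta^{\alpha + \beta}|C|)^{\max\{1/2,\,\beta/(\alpha + \beta)\}}.
\end{equation}
Under a two-ends hypothesis on $C$, the last exponent can be taken to be $1/2$ by \cite{WW}. For $\beta \leq \alpha$, the bound \eqref{DObound} is the term $\lambda = 1$ in \eqref{Bformula}. It also gives the lower bound in Theorem \ref{t:A} for $\gamma = \alpha + \beta$, and hence for larger $\gamma$. For $\alpha = \beta = \gamma$ it gives no growth unless $u + v/2 > 1$.

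Second, Orponen and Shmerkin \cite[Theorem 1.5]{OS2} treated Frostman sets $C$, which corresponds to $v = 1$. For $\alpha \leq \gamma \leq \min\{\alpha + \beta,2 - \alpha - \beta\}$ and $|A|^{\beta} \geq |B|^{\alpha}$ they obtained the exponent $uS/2$, and showed that it is sharp if $\alpha = \beta$. They also have a bound for $\gamma < \alpha$. Their theorem covers direction sets which vary from point to point, and ours do not. Both \cite{DO} and \cite{OS2} also apply to parameters for which we only give a factor $2$ estimate.

Accordingly, the new part of the lower bound in Theorem \ref{t:A} is the range $\gamma < \alpha + \beta$, with $v < 1$ or $\beta > \alpha + \gamma$. The main new feature of \eqref{Bformula} is the choice $\lambda < 1$. To our knowledge, the failure of \eqref{guess} and the optimal orders of vanishing in Corollary \ref{c:explicit} have not been observed before.

\subsection{Proof and paper outline}
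Section \ref{s:prel} collects the tools. The only deep one is the theorem of Ren and Wang.

As in \cite{O}, the scale $\delta^{x}$ of $B$ and the scale $\delta^{y}$ of $C$ act on the scale $\delta^{x + y}$ of $A + cB$. The argument in \cite{O} selects a single favourable block of scales and isolates it with the Balog-Szemer\'edi-Gowers theorem. We need to add up the contributions of all blocks without loss. In Section \ref{s:aux} we therefore encode a nearly extremal sequence of triples in one function $m(x,z)$: the limiting entropy, given $c$, of $b$ at scale $\delta^{x}$ together with $a + cb$ at scale $\delta^{z}$. The use of anisotropic uniformisation and limiting Lipschitz functions follows Cohen, Pohoata and Zakharov \cite{CPZ}.

We then prove two inequalities for $m$. Proposition \ref{p:star} uses a bootstrapping argument, in the spirit of the work of Orponen, Shmerkin and Wang \cite{OSW} on radial projections. Proposition \ref{p:transport} propagates a lower bound through the scales of $C$. Its first step is a version of the scale decomposition in \cite{OS2}.

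Section \ref{s:ex} constructs the examples. The three theorems are proved in Sections \ref{s:A}--\ref{s:C}, and the corollaries in Section \ref{s:cor}.

\section{Preliminaries}\label{s:prel}

Logarithms are to base $2$. We write $x_{+} := \max\{x,0\}$ and $[x]_{k} := 2^{-k}\lfloor 2^{k}x \rfloor$. Shannon entropy and mutual information are denoted by $H$ and $I$.

\subsection{The Furstenberg set estimate}
A non-empty family $\mathcal{P}$ of dyadic $\Delta$-cubes is a \emph{Frostman $(\Delta,s,K)$-set} if every dyadic cube of side $r \in [\Delta,1]$ contains at most $Kr^{s}|\mathcal{P}|$ of its members. A \emph{$\Delta$-tube} is the union of the lines $\{(a,b) : a + cb = d\}$, where $(c,d)$ ranges over a dyadic $\Delta$-square in $[0,1) \times \R$. Its \emph{slope} is the $\Delta$-interval containing $c$. Put
\[ \phi(s,t) := \min\{t,\tfrac{s + t}{2},1\}. \]
Up to a change of coordinates, the next result is \cite[Theorem 4.1]{RW}; see also \cite[Theorem 1.1]{OS2}.

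\begin{thm}\label{t:RW}
For $s \in (0,1]$, $t \in (0,2]$ and $\zeta > 0$ there is $\chi > 0$ such that the following is true for small $\Delta \in 2^{-\N}$. Let $\mathcal{P}$ be a Frostman $(\Delta,t,\Delta^{-\chi})$-set of squares in $[0,1)^{2}$. For $p \in \mathcal{P}$, let $\mathcal{T}(p)$ be a family of $\Delta$-tubes meeting $p$, whose slopes form a Frostman $(\Delta,s,\Delta^{-\chi})$-set. If $K \leq |\mathcal{T}(p)| \leq \Delta^{-\chi}K$ for all $p$, then $|\bigcup_{p}\mathcal{T}(p)| \geq K\Delta^{\zeta - \phi(s,t)}$.
\end{thm}

\subsection{Uniform sets}
The following pigeonholing lemma is standard; compare \cite{CPZ}.

\begin{lemma}\label{l:uniform}
Let $Z_{1},\ldots,Z_{K}$ be functions on a finite set $\Gamma_{0} \neq \emptyset$, and let $\Lambda := (1 + \log|\Gamma_{0}|)^{K}$. There is $\Gamma \subset \Gamma_{0}$ with $|\Gamma| \geq |\Gamma_{0}|/(2\Lambda)$ such that, for each $i$, the non-empty fibres of $Z_{i}|_{\Gamma}$ have the same cardinality up to a factor $4K\Lambda$.
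\end{lemma}

\begin{proof}
There are numbers $N_{i}$ and a set $\Gamma_{1}$ of at least $|\Gamma_{0}|/\Lambda$ points whose $Z_{i}$-fibres in $\Gamma_{0}$ have cardinality in $[N_{i},2N_{i})$ for all $i$. At most $|\Gamma_{0}|/N_{i}$ fibres of $Z_{i}$ meet $\Gamma_{1}$. Starting from $\Gamma_{1}$, keep deleting any fibre of any $Z_{i}$ which has fewer than $N_{i}/(2K\Lambda)$ points left. Each fibre is deleted at most once, so at most $|\Gamma_{0}|/(2\Lambda)$ points are lost.
\end{proof}

\subsection{Convex minorants}
Let $\varphi \colon [0,h] \to \R$ be non-decreasing and Lipschitz, and let $\underline{\varphi}$ be its largest convex minorant. For $t > 0$, the \emph{$t$-slope function} of $\varphi$ is $f := \min\{t,\underline{\varphi}'\}$ on $[0,h)$, where we take the right derivative. It is non-negative, non-decreasing and right-continuous. Hence $[f]_{k}$ is a step function, and it increases to $f$ as $k \to \infty$. A \emph{step} means a maximal interval of constancy.

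\begin{lemma}\label{l:slope}
The $t$-slope function $f$ of $\varphi$ has the following properties.
\begin{itemize}
\item[(a)] $\int_{0}^{r} f \leq \varphi(r) - \varphi(0)$. If $\varphi(r) - \varphi(0) \geq tr - K$ for all $r$, then $\int_{0}^{r} f \geq tr - K$ for all $r$.
\item[(b)] If a step of $[f]_{k}$ starts at $r_{0}$ and has value $\sigma$, then $\varphi(r) - \varphi(r_{0}) \geq \sigma(r - r_{0})$ for all $r \in [r_{0},h]$.
\end{itemize}
\end{lemma}

\begin{proof}
We have $\underline{\varphi}(0) = \varphi(0)$, which gives the first claim. An affine minorant of $\varphi$ is also one of $\underline{\varphi}$. Moreover $\int_{0}^{r} f = \underline{\varphi}(r') - \varphi(0) + t(r - r')$, where $r'$ is the first point of $[0,r)$ with $f = t$, or $r' = r$ if there is none. This proves (a).

In (b), $r_{0}$ is the first point where $\underline{\varphi}' \geq \sigma$. So it is the leftmost minimiser of $\underline{\varphi}(r) - \sigma r$. A continuous function and its convex minorant have the same leftmost minimiser, so $r_{0}$ minimises $\varphi(r) - \sigma r$.
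\end{proof}

\subsection{A coupling lemma}
The next fact is known in the theory of joint mixability \cite{Mix}. We only need it for Corollary \ref{c:explicit}(a).

\begin{lemma}\label{l:mix}
Suppose that each of $L_{1},L_{2},L_{3} > 0$ is at most the sum of the other two. Then there are random variables $U_{i}$, uniformly distributed on $[-L_{i}/2,L_{i}/2]$, with $U_{1} + U_{2} + U_{3} = 0$.
\end{lemma}

\begin{proof}
Let $l_{i} := (L_{1} + L_{2} + L_{3})/2 - L_{i} \geq 0$. If some $l_{i}$ vanishes, use multiples of a single uniform variable. Otherwise consider the points
\[ V_{1} = \tfrac{1}{2}(L_{1},-L_{2},L_{2} - L_{1}), \ \ V_{2} = \tfrac{1}{2}(L_{3} - L_{2},L_{2},-L_{3}), \ \ V_{3} = \tfrac{1}{2}(-L_{1},L_{1} - L_{3},L_{3}). \]
Spread masses proportional to $1/l_{2},1/l_{3},1/l_{1}$ uniformly over the segments $V_{1}V_{2}$, $V_{2}V_{3}$, $V_{3}V_{1}$. In the first coordinate, $V_{3}V_{1}$ covers $[-L_{1}/2,L_{1}/2]$. The other two segments cover complementary subintervals of lengths $l_{3}$ and $l_{2}$, with equal densities. The other coordinates follow by cyclic symmetry.
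\end{proof}

\section{Three auxiliary propositions}\label{s:aux}

\subsection{A limiting entropy function}
Fix all six parameters in Definition \ref{d:E}.

\begin{proposition}\label{p:profile}
There exist a number $y_{\ast} \in [0,1]$ and functions $\ba,\bb,\bc \colon [0,1] \to \R$ and $m \colon [0,1]^{2} \to \R$, which vanish at the origin and are non-decreasing and $1$-Lipschitz in each variable, with the following properties.
\begin{itemize}
\item[(P1)] $\ba(1) \leq \alpha w$, $\ \ba(1) - \ba(z) \leq \alpha(1 - z)$, $\ \bb(x) \geq \beta(x - \bar{u})$ and $\bc(y) \geq \gamma(y - \bar{v})$.
\item[(P2)] $m(x,0) = \bb(x)$, $\ m(1,z) = \bb(1) + \ba(z)$ and $m(0,1) \leq \ba(1) + \E$.
\item[(P3)] $m(x',z') - m(x',z) \leq m(x,z') - m(x,z)$ for $x \leq x'$ and $z \leq z'$.
\item[(P4)] Let $x,y,t \geq 0$ and $s,h > 0$, with $z := x + y \leq 1 - h$. If
\[ \bc(y + r) - \bc(y) \geq sr \quad \text{and} \quad m(x + r,z + r) - m(x,z) \geq tr \]
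for all $r \in [0,h]$, then $m(x,z + h) - m(x,z) \geq h\phi(s,t)$.
\item[(P5)] $\bc(y_{\ast}) = 0$, and $m(x,1) \geq \ba(x + y_{\ast}) + \bb(1 - y_{\ast})$ for $x \leq 1 - y_{\ast}$.
\end{itemize}
\end{proposition}

\begin{proof}
\emph{Step 1: uniform counterexamples.} By the definition of $\E$, for every $n \geq 1$ there are $\delta = 2^{-N}$ with $N \geq 2^{n}$, a $(\delta,1/n)$-admissible triple $A,B,C$, and sets $G_{c} \subset A \times B$ such that
\begin{equation}\label{counter}
|G_{c}| \geq \delta^{1/n}|A||B| \quad \text{and} \quad |\{a + cb : (a,b) \in G_{c}\}|_{\delta} \leq \delta^{-\E - 1/n}|A|, \qquad c \in C.
\end{equation}
Below, $o(N)$ refers to $n \to \infty$ and is uniform in all other indices. Choose $j_{\ast} \in \{0,\ldots,N\}$ so that $2^{-j_{\ast}} \leq \max\{c,\delta\} < 2^{1 - j_{\ast}}$ for at least $|C|/(N + 1)$ points $c \in C$. Let $\Gamma_{0}$ consist of the triples $(a,b,c)$, where $c$ is such a point and $(a,b) \in G_{c}$. Write $d := a + cb$.

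Let $\mathcal{G} := \{\lfloor pN/n \rfloor : p = 0,\ldots,n\}$. Given $i,j,k \in \mathcal{G}$ with $i + j + k \leq N$, put $d^{\circ} := a + [c]_{j}b$ and
\[ \tilde{a} := 2^{i + j}(d^{\circ} - [d^{\circ}]_{i + j}), \quad \tilde{b} := 2^{i}(b - [b]_{i}), \quad \tilde{c} := 2^{j}(c - [c]_{j}), \quad \tilde{d} := \tilde{a} + \tilde{c}\tilde{b}. \]
Then $\tilde{a},\tilde{b},\tilde{c} \in [0,1)$, and
\begin{equation}\label{identity}
d = [d^{\circ}]_{i + j} + (c - [c]_{j})[b]_{i} + 2^{-i - j}\tilde{d}.
\end{equation}
For $r \in \mathcal{G}$ with $r \leq k$, consider the following functions on $\Gamma_{0}$:
\begin{align*}
Q &:= ([b]_{i},[c]_{j},[d^{\circ}]_{i + j}), & P_{r} &:= (Q,[\tilde{a}]_{r},[\tilde{b}]_{r}), \\
J_{r} &:= (P_{k},[\tilde{c}]_{r}), & L &:= (Q,[\tilde{c}]_{k},[\tilde{d}]_{k}).
\end{align*}
Apply Lemma \ref{l:uniform} to these $O(n^{4})$ functions, for all $i,j,k,r$ at once, and call the resulting set $\Gamma$. Since $n^{4}\log N = o(N)$, all losses are $2^{o(N)}$. From now on $(a,b,c)$ is uniformly distributed on $\Gamma$. For each listed function $Z$, every non-empty fibre has $|\Gamma|2^{-H(Z) + o(N)}$ points. So, if another listed function $Z'$ determines $Z$, then
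\begin{equation}\label{count}
\text{each fibre of $Z$ splits into $2^{H(Z') - H(Z) + o(N)}$ fibres of $Z'$.}
\end{equation}

We have $H(a,b,c) \geq \log(|A||B||C|) - o(N)$. Hence $H(a) = \log|A| + o(N)$, and similarly for $b$ and $c$. Also, each of $a,b,c$ has mutual information $o(N)$ with the pair formed by the other two. In particular, let $W$ be a function of $c$, and let $Z$ be determined up to $O(1)$ choices by $(a,b,W)$. Then
\begin{equation}\label{indep}
0 \leq H(Z \mid W) - H(Z \mid c) = I(Z;c \mid W) \leq I((a,b);c) + O(1) = o(N).
\end{equation}

\emph{Step 2: the limit.} Define $M(i,l) := H([b]_{i},[d]_{l} \mid c)$ for integers $0 \leq i,l \leq N$. Raising an index by one increases $M$ by an amount in $[0,1]$. By the Arzel\`a-Ascoli theorem, along a subsequence,
\[ N^{-1}M(\lfloor xN \rfloor,\lfloor zN \rfloor) \to m(x,z) \quad \text{and} \quad N^{-1}H([a]_{\lfloor zN \rfloor}) \to \ba(z) \]
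uniformly. We define $\bb,\bc$ in the same way as $\ba$, and arrange that $j_{\ast}/N \to y_{\ast}$.

The Katz-Tao condition gives $H(a \mid [a]_{l}) \leq \alpha(N - l) + o(N)$, and likewise for $b,c$. Together with the cardinality bounds, this proves (P1). For (P2), note that $M(i,0) = H([b]_{i}) + o(N)$ and
\[ M(N,l) = H(b \mid c) + H([a]_{l} \mid b,c) + O(1) = H(b) + H([a]_{l}) + o(N). \]
Also $M(0,N) \leq \log|A| + \E N + o(N)$ by \eqref{counter}. Property (P3) holds because $M(i,l') - M(i,l) = H([d]_{l'} \mid [d]_{l},[b]_{i},c)$ is non-increasing in $i$ for $l \leq l'$.

For (P5), $[c]_{j_{\ast}}$ takes at most two values, so $\bc(y_{\ast}) = 0$. If $i + j_{\ast} \leq N$, then $([b]_{i},[d]_{N},c)$ determines $[a]_{i + j_{\ast}}$ up to $O(1)$ choices. Likewise $(a,[d]_{N},c)$ determines $[b]_{N - j_{\ast}}$ up to $O(1)$ choices. Therefore
\begin{align*}
M(i,N) &\geq H([a]_{i + j_{\ast}} \mid c) + H([d]_{N} \mid a,c) - O(1) \\
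&\geq H([a]_{i + j_{\ast}}) + H([b]_{N - j_{\ast}}) - o(N).
\end{align*}

\emph{Step 3: proof of \textup{(P4)}.} We may assume $t > 0$. The Lipschitz bounds force $s \leq 1$ and $t \leq 2$. Round $xN,yN,hN$ down to $i,j,k \in \mathcal{G}$. We claim that, up to errors $o(N)$,
\begin{align}
H(P_{r}) &= H([c]_{j}) + M(i + r,i + j + r), \label{H1} \\
H(J_{r}) - H(P_{k}) &= H([c]_{j + r}) - H([c]_{j}), \label{H2} \\
H(L) &= H([c]_{j + k}) + M(i,i + j + k). \label{H3}
\end{align}
The variable $P_{r}$ carries the same information as $[c]_{j}$ together with $Z = ([b]_{i + r},[d^{\circ}]_{i + j + r})$. By \eqref{indep}, $H(Z \mid [c]_{j}) = H(Z \mid c) + o(N)$. Given $c$ and $[b]_{i + r}$, the difference $d - d^{\circ} = (c - [c]_{j})b$ is known up to $2^{-i - j - r}$. This proves \eqref{H1}. Since $P_{k}$ is a function of $(a,b,[c]_{j})$, \eqref{indep} also gives $I(P_{k};[c]_{j + r} \mid [c]_{j}) = o(N)$, which is \eqref{H2}.

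Finally, $L$ carries the same information as $[c]_{j + k}$ together with $Z = ([b]_{i},[d^{\circ}]_{i + j},[\tilde{d}]_{k})$. We may apply \eqref{indep} with $W = [c]_{j + k}$. Given $c$, the identity \eqref{identity} shows that $Z$ and $([b]_{i},[d]_{i + j + k})$ determine each other up to $O(1)$ choices. This proves \eqref{H3}.

Fix one fibre of $Q$, and let $\Delta := 2^{-k}$. Let $\mathcal{P}$ be the family of $\Delta$-squares containing the points $(\tilde{a},\tilde{b})$ from this fibre. For $p \in \mathcal{P}$, let $\mathcal{T}(p)$ consist of the tubes with parameters $([\tilde{c}]_{k},[\tilde{d}]_{k})$ coming from triples in the fibre with $(\tilde{a},\tilde{b}) \in p$. These tubes meet $p$.

Note that $H(Q) = H(P_{0})$. By \eqref{count}, \eqref{H1} and the hypothesis on $m$, a dyadic $2^{-r}$-square contains a proportion at most $2^{-tr + o(N)}$ of $\mathcal{P}$. By \eqref{count} and \eqref{H2}, a dyadic $2^{-r}$-interval contains a proportion at most $2^{-sr + o(N)}$ of the slopes of $\mathcal{T}(p)$. These bounds extend from $r \in \mathcal{G}$ to all $r \leq k$, since the gaps of $\mathcal{G}$ are $o(N)$. Only $O(1)$ tubes of a given slope meet $p$, so
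\[ \log|\mathcal{T}(p)| = H([c]_{j + k}) - H([c]_{j}) + o(N), \qquad \log\Big|\bigcup_{p}\mathcal{T}(p)\Big| = H(L) - H(Q) + o(N). \]
As $k/N \to h > 0$, Theorem \ref{t:RW} applies for any fixed $\zeta > 0$ and large $n$. By \eqref{H1} and \eqref{H3}, it gives
\[ M(i,i + j + k) - M(i,i + j) \geq k(\phi(s,t) - \zeta) - o(N). \]
Divide by $N$, and let $n \to \infty$ and then $\zeta \to 0$.
\end{proof}

All the lower bounds below use only the conclusions of Proposition \ref{p:profile}. Set
\[ \mu(x,z) := m(x,z) + \alpha(1 - z) - \ba(1). \]
By (P2) and (P3), $m(x,z) - \bb(x)$ is non-increasing in $x$, and it equals $\ba(z)$ at $x = 1$. Using also (P1), we get
\begin{equation}\label{basic}
m(0,z) \geq \ba(z), \qquad \mu(x,z) \geq \bb(x) \geq \beta(x - \bar{u}), \qquad \mu(0,1) \leq \E.
\end{equation}
In the rest of this section, $g$ is the $\gamma$-slope function of $\bc$. By Lemma \ref{l:slope}(a),
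\begin{equation}\label{gmass}
\int_{0}^{y} g \geq \gamma(y - \bar{v}), \qquad y \in [0,1].
\end{equation}

\subsection{Slopes add}
The function $x \mapsto m(x,1) - m(0,1)$ describes the branching of the fibres of $(a,b) \mapsto a + cb$. The next proposition says that the dimension of the image is at least that of the fibres plus that of $C$, or else equal to $1$.

\begin{proposition}\label{p:star}
Let $t > 0$, and let $f$ be the $t$-slope function of $x \mapsto m(x,1)$. Then
\[ \int \min\{f \star g,1\} \leq \alpha w + \E \quad \text{and} \quad \int (\min\{f \star g,1\} - \alpha)_{+} \leq \E. \]
\end{proposition}

\begin{proof}
Fix $k$. Suppose that steps of $[f]_{k}$ and $[g]_{k}$ with values $\sigma,s > 0$ start at $x$ and $y$, and that $z := x + y < 1$. Define
\[ \theta := \inf_{0 < r \leq 1 - z}\frac{m(x,z + r) - m(x,z)}{r} \geq 0. \]
By (P3) and Lemma \ref{l:slope}(b),
\[ m(x + r,z + r) - m(x,z + r) \geq m(x + r,1) - m(x,1) \geq \sigma r. \]
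Thus $m(x + r,z + r) - m(x,z) \geq (\sigma + \theta)r$. Also $\bc(y + r) - \bc(y) \geq sr$. Applying (P4) for every $h \leq 1 - z$ yields $\theta \geq \phi(s,\sigma + \theta)$. Since $\sigma > 0$, this forces $\theta \geq \min\{\sigma + s,1\}$. By (P3),
\begin{equation}\label{add}
m(0,z + r) - m(0,z) \geq r\min\{\sigma + s,1\}, \qquad 0 \leq r \leq 1 - z.
\end{equation}

The function $F_{k} := \min\{[f]_{k} \star [g]_{k},1\}$ is a non-decreasing step function. Each of its non-zero steps starts at a point $z = x + y$ as above and has value $\min\{\sigma + s,1\}$. Sum \eqref{add} over the steps, and use (P2) and \eqref{basic}. For every left endpoint $z$ of a step, we get
\[ \int_{z}^{1} F_{k} \leq m(0,1) - m(0,z) \leq \E + \ba(1) - \ba(z). \]
Taking $z = 0$ gives $\int F_{k} \leq \alpha w + \E$. Taking the first $z$ with $F_{k}(z) > \alpha$, if there is one, gives $\int (F_{k} - \alpha)_{+} \leq \E$ by (P1). Finally, $F_{k}$ increases to $\min\{f \star g,1\}$.
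\end{proof}

\subsection{Propagating a lower bound}
Recall that $\cb$ is the convex minorant of $\bb$. By (P1), $\cb(x) \geq \beta(x - \bar{u})$.

\begin{proposition}\label{p:transport}
Let $\lambda \in (0,1]$. Put $R(0) := 0$ and
\[ R(s) := \min\{\lambda\beta, \ 1 - \alpha, \ \tfrac{\lambda}{1 + \lambda}(s + \beta - \alpha)_{+}\}, \qquad s > 0. \]
Then, for $x,y \geq 0$ with $x + y \leq 1$,
\begin{equation}\label{transport}
\mu(x,x + y) \geq \lambda\beta(x - \bar{u}) + (1 - \lambda)\cb(x) + \int_{0}^{y} R \circ g.
\end{equation}
\end{proposition}

\begin{proof}
\emph{Step 1: affine lower bounds.} Let $z = x + y \leq 1 - h$ and $s,t > 0$. Suppose that $\bc(y + r) - \bc(y) \geq sr$ and $m(x + r,z + r) \geq K + tr$ for $r \in [0,h]$. We claim that
\begin{equation}\label{affine}
m(x,z + h) \geq K + h\phi(s,t).
\end{equation}
Let $f$ be the $t$-slope function of $r \mapsto m(x + r,z + r)$ on $[0,h]$. If $[r,r')$ is a step of $[f]_{k}$ with value $\sigma \leq t$, then (P3), Lemma \ref{l:slope}(b) and (P4) give
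\begin{align*}
m(x,z + r') - m(x,z + r) &\geq m(x + r,z + r') - m(x + r,z + r) \\
&\geq (r' - r)\phi(s,\sigma) \geq (r' - r)(\phi(s,t) - t + \sigma).
\end{align*}
Sum over the steps and let $k \to \infty$. Since $\int_{0}^{h} f \geq th + K - m(x,z)$ by Lemma \ref{l:slope}(a), we obtain \eqref{affine}.

\emph{Step 2: induction over the scales of $C$.} By monotone convergence, it suffices to prove \eqref{transport} with $[g]_{k}$ in place of $g$. Write the resulting right hand side as $\cb(x) + \psi(x,y)$, where
\[ \psi(x,y) := \lambda(\beta(x - \bar{u}) - \cb(x)) + \int_{0}^{y} R \circ [g]_{k}. \]
Whenever the integral vanishes, $\psi \leq 0$ and the claim follows from \eqref{basic}. This covers $y = 0$, and all steps on which $R \circ [g]_{k} = 0$, because this function is non-decreasing.

So let $[y_{1},y_{2})$ be a step of $[g]_{k}$ with value $s$, where $\varrho := R(s) > 0$, and assume the claim for all $y \leq y_{1}$ and all $x \leq 1 - y$. Fix $y \in (y_{1},y_{2}]$ and $x \leq 1 - y$. Put $\sigma_{0} := \beta - \varrho/\lambda \geq 0$, and let $x_{0}$ minimise $\bb(x) - \sigma_{0}x$ on $[0,1]$. Then $\bb(x_{0}) = \cb(x_{0})$. The slope of $\cb$ is at most $\sigma_{0}$ to the left of $x_{0}$, and at least $\sigma_{0}$ to the right.

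Suppose first that $x \geq x_{0}$. Let $t' := \lambda\beta + (1 - \lambda)\sigma_{0}$. The inductive hypothesis gives
\[ \mu(x + r,x + r + y_{1}) \geq \cb(x) + \psi(x,y_{1}) + t'r, \qquad 0 \leq r \leq y - y_{1}. \]
This is an affine lower bound for $m$ with slope $\alpha + t'$. By Lemma \ref{l:slope}(b), Step 1 applies at $(x,y_{1})$, and yields
\[ \mu(x,x + y) \geq \cb(x) + \psi(x,y_{1}) + (y - y_{1})(\phi(s,\alpha + t') - \alpha). \]
It remains to check that $\phi(s,\alpha + t') - \alpha \geq \varrho$. This holds because $t' \geq \lambda\beta \geq \varrho$, $1 - \alpha \geq \varrho$, and
\[ s + t' - \alpha = s + \beta - \alpha - \tfrac{1 - \lambda}{\lambda}\varrho \geq \tfrac{1 + \lambda}{\lambda}\varrho - \tfrac{1 - \lambda}{\lambda}\varrho = 2\varrho. \]

Suppose next that $x < x_{0}$. Put $z := x + y$ and $x' := \min\{x_{0},z\}$. Then
\[ \psi(x',z - x') - \psi(x,y) \geq (\lambda(\beta - \sigma_{0}) - \varrho)(x' - x) = 0. \]
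Moreover, $\mu(x',z) - \bb(x') \geq \psi(x',z - x')$. If $x' = x_{0}$, this follows from the first case or the inductive hypothesis, since $\bb(x_{0}) = \cb(x_{0})$. If $x' = z$, it follows from $\psi(z,0) \leq 0$. As $\mu(\cdot,z) - \bb$ is non-increasing, we conclude that
\[ \mu(x,z) \geq \bb(x) + \psi(x',z - x') \geq \cb(x) + \psi(x,y). \qedhere \]
\end{proof}

\section{A family of examples}\label{s:ex}

In the examples, $A$ and $B$ are defined by restricting digits in a large base, and $C$ consists of quotients of such numbers. The parameter $q$ measures the size of the denominators. For constant digit sizes, this is a multi-scale form of the classical example of a grid with rational slopes.

\begin{proposition}\label{p:ex}
Let $f \in \Mon_{\beta}$ and $g \in \Mon_{\gamma}$ with $\int g \geq \gamma v$, and write $F := f \star g$. Let $q \geq 0$ satisfy $g \geq q$ on $\{g > 0\}$. Let $e \in \Mon_{\alpha}$ vanish on $\{F = 0\}$ and satisfy $\int e \leq \alpha w$. Then
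\begin{equation}\label{upperGeneral}
\E \leq \Big(\beta u - \int f\Big)_{+} + \int_{\{F > 0\}} \big(\min\{1,\max\{e + q,F - q\}\} - e\big).
\end{equation}
For $w = 1$, the choice $e = \alpha\one_{\{F > 0\}}$ gives
\begin{equation}\label{upper}
\E \leq \Big(\beta u - \int f\Big)_{+} + \int_{\{F > 0\}} \min\{1 - \alpha,\max\{q,F - q - \alpha\}\}.
\end{equation}
\end{proposition}

\begin{proof}
Fix a large integer $k$. Let $\rho \in 2^{-\N}$ be small in terms of $k$, and put $\delta := \rho^{k}$ and $T := \rho^{-1 + 1/k}$. The symbols $\lessapprox$ and $\approx$ hide factors $\rho^{-O(1)} = \delta^{-O(1/k)}$, with an absolute implied constant. For $\varphi \in \Mon_{2}$ and $K \geq 1$, define
\[ \Sigma_{K}(\varphi) := \Big\{\sum_{l = 0}^{k - 1} n_{l}\rho^{l + 1} : n_{l} \in \Z, \ 0 \leq n_{l} < KT^{\varphi(l/k)}\Big\}. \]
By monotonicity, $\sum_{l}\varphi(l/k) = k\int \varphi + O(1)$. If $\varphi \leq t \leq 1$ and $K = 1$, the $n_{l}$ are digits in base $1/\rho$. Thus $\Sigma_{1}(\varphi) \subset \delta\Z \cap [0,1]$ has cardinality $\approx \delta^{-\int \varphi}$, and it is a Katz-Tao set with exponent $t$ and constant $\lessapprox 1$. In general, if $K$ depends only on $k$, then
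\begin{equation}\label{digits}
|\Sigma_{K}(\varphi)|_{\delta} \lessapprox \delta^{-\int \min\{1,\varphi\}}.
\end{equation}
Indeed, let $l_{1}$ be the first index with $\varphi(l_{1}/k) \geq 1$, or $l_{1} := k$ if there is none. Once the digits $n_{l}$ with $l < l_{1}$ are fixed, the sum lies in an interval of length $\lessapprox \rho^{l_{1}}$.

Set $A := \Sigma_{1}(e)$ and $B_{0} := \Sigma_{1}(f)$. Let $j_{0}$ be the first index with $g(j_{0}/k) > 0$. Let $J := k - j_{0} - 4$, which is positive for large $k$, and $Q := \lceil T^{q} \rceil$. Let $C_{0} \subset [0,1]$ consist of the numbers $c = \rho^{j_{0} + 1}U/V$, where
\[ U = \sum_{j = 0}^{J} p_{j}\rho^{j}, \qquad V = \sum_{j = 0}^{J} q_{j}\rho^{j}, \qquad p_{0} = 1, \quad q_{0} = Q, \]
and the other coefficients are integers with $0 \leq p_{j} < T^{g((j_{0} + j)/k) - q}$ and $0 \leq q_{j} < Q$. Note that $1 \leq V \leq 2Q$.

Suppose that two coefficient sequences first differ at the index $j$. The lowest term of $UV' - U'V$, viewed as a polynomial in $\rho$, is
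\[ \big((p_{j} - p_{j}')Q - (q_{j} - q_{j}')\big)\rho^{j}. \]
This coefficient is a non-zero integer, since $|q_{j} - q_{j}'| < Q$. All coefficients are $O(kT)$, and $T\rho = \rho^{1/k}$ is small. Hence $|UV' - U'V| \geq \rho^{j}/2$, and
\[ |c - c'| \geq \rho^{j_{0} + j + 3} \geq \delta/\rho. \]
It follows that $|C_{0}| \approx \delta^{-\int g}$. It also follows that the points of $C_{0}$ in an interval shorter than $\rho^{l + 3}$ share all coefficients with $j_{0} + j \leq l$, so there are $\lessapprox \rho^{-\gamma(k - l)}$ of them. Thus $C_{0}$ is a Katz-Tao set with exponent $\gamma$ and constant $\lessapprox 1$.

Fix $c \in C_{0}$. For $a \in A$ and $b \in B_{0}$ with digits $a_{i}$ and $b_{i}$, expand
\[ V(a + cb) = Va + \rho^{j_{0} + 1}Ub = \sum_{l \geq 0} n_{l}\rho^{l + 1}, \quad n_{l} = \sum_{i + j = l} q_{j}a_{i} + \sum_{i + j + j_{0} + 1 = l} p_{j}b_{i}. \]
The terms with $l \geq k$ contribute $\lessapprox \delta$. Let $l < k$. If $F(l/k) = 0$, all the relevant digits $a_{i},b_{i}$ vanish. Otherwise $q_{j}a_{i} \leq 2T^{q + e(l/k)}$ and $p_{j}b_{i} \leq T^{F(l/k) - q}$; here we use that $b_{i} \neq 0$ implies $f(i/k) > 0$. So $V(A + cB_{0})$ lies within distance $\lessapprox \delta$ of $\Sigma_{4k}(\varphi)$, where
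\[ \varphi := \max\{e + q,F - q\}\one_{\{F > 0\}} \in \Mon_{2}. \]
Since $V \geq 1$, \eqref{digits} gives $|A + cB_{0}|_{\delta} \lessapprox \delta^{-\int \min\{1,\varphi\}}$.

Finally, choose $\tilde{f} \in \Mon_{\beta}$ with $\tilde{f} \geq f$ and $\int \tilde{f} = \max\{\beta u,\int f\}$. The set $B := \Sigma_{1}(\tilde{f})$ is covered by $\lessapprox \delta^{-\int (\tilde{f} - f)}$ translates of $B_{0}$. Obtain $C$ by rounding $C_{0}$ down to $\delta\Z$, which affects $|A + cB|_{\delta}$ by a bounded factor. The triple $A,B,C$ is $(\delta,O(1/k))$-admissible, and $|A + cB|_{\delta} \lessapprox \delta^{-\epsilon}|A|$ for all $c \in C$, where $\epsilon$ is the right hand side of \eqref{upperGeneral}. As $k$ is arbitrary, $\E \leq \epsilon$.
\end{proof}

\section{Proof of Theorem \ref{t:A}}\label{s:A}

\subsection{The lower bound}
We call $\beta \leq \alpha + \gamma$ the first case, and $\beta > \alpha + \gamma$ the second. The two formulae agree when $\beta = \alpha + \gamma$.

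In the first case we begin with a reduction. Since $\bb,\bc \geq 0$, property (P1) persists if we decrease $\beta$ and $\gamma$ while keeping $u,v$ fixed. So do all the results of Section \ref{s:aux}, with the same number $\E$. The target coefficient $\min\{\beta,S/2,1 - \alpha\}$ is at least $\alpha$, because $2\alpha \leq \gamma \leq 1$. Replace $\gamma$ by $\min\{\gamma,\alpha + \beta\}$, and then move $(\beta,\gamma)$ along the segment towards $(\alpha,2\alpha)$ until $S/2$ equals the target. Now
\[ \beta \geq \alpha, \qquad \gamma \geq 2\alpha, \qquad S/2 \leq \min\{\beta,1 - \alpha\}, \]
and we must show $\E \geq S\xi/2$.

Put $t := \beta - S/2$ in the first case and $t := \alpha$ in the second. In both cases $0 \leq 2t \leq \beta$ and $t + \gamma \leq 1$. Let $g$ be the $\gamma$-slope function of $\bc$, and let $y_{0} := \inf\{g > 0\}$. By \eqref{gmass}, $r := \bar{v} - y_{0} \geq 0$ and
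\begin{equation}\label{gmass2}
\int_{y_{0}}^{y_{0} + y} g \geq \gamma(y - r), \qquad 0 \leq y \leq 1 - y_{0}.
\end{equation}
We claim that
\begin{equation}\label{fibre}
\mu(x,1) \geq \beta\xi + 2tr - t(1 - y_{0} - x), \qquad x \in [0,1].
\end{equation}
Note that $\beta(x - \bar{u}) = \beta\xi + \beta r - \beta(1 - y_{0} - x)$. So for $x \geq 1 - y_{0}$ the claim follows from \eqref{basic}. Let $x < 1 - y_{0}$. In the first case, apply Proposition \ref{p:transport} with $\lambda = 1$. We have $R \circ g = (g + \beta - \alpha)/2$ on $(y_{0},1)$, so
\[ \mu(x,1) \geq \beta(x - \bar{u}) + \tfrac{S}{2}(1 - y_{0} - x) - \tfrac{\gamma}{2}r = \beta\xi + (\beta - \tfrac{\gamma}{2})r - t(1 - y_{0} - x). \]
This proves \eqref{fibre}, since $\gamma \geq 2\alpha$ implies $\beta - \gamma/2 \geq 2t$. In the second case we use (P5). Lemma \ref{l:slope}(a) gives $y_{\ast} \leq y_{0}$. By (P1) and $\beta \geq \alpha$,
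\[ \mu(x,1) \geq \beta(u - y_{\ast}) - \alpha(1 - y_{\ast} - x) \geq \beta(u - y_{0}) - \alpha(1 - y_{0} - x). \]
As $u - y_{0} = \xi + r$, this proves \eqref{fibre}. In this case, \eqref{fibre} at $x = 0$ already gives $\E \geq \beta\xi - \alpha v$.

If $\E \geq \beta\xi$, there is nothing more to prove. Assume $\E < \beta\xi$. Then \eqref{fibre} at $x = 0$ shows that $t > 0$. Let $f$ be the $t$-slope function of $m(\cdot,1)$. By \eqref{fibre}, \eqref{basic} and Lemma \ref{l:slope}(a),
\begin{equation}\label{fmass}
\int_{0}^{x} f \geq \beta\xi - \E + 2tr - t(1 - y_{0} - x), \qquad x \in [0,1].
\end{equation}
The right hand side is positive at $x = 1 - y_{0}$. So $x_{0} := \inf\{f > 0\}$ satisfies $h := 1 - x_{0} - y_{0} > 0$. Let $\theta := t/(t + \gamma - \alpha) \in (0,1)$. Since $f \star g \leq t + \gamma \leq 1$, Proposition \ref{p:star}, \eqref{fmass} and \eqref{gmass2} give
\begin{align*}
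\E &\geq \int_{0}^{h} \big(f(x_{0} + \theta z) + g(y_{0} + (1 - \theta)z) - \alpha\big) \, dz \\
&\geq \frac{\beta\xi - \E + 2tr - t(1 - \theta)h}{\theta} + (\gamma - \alpha)h - \frac{\gamma r}{1 - \theta}.
\end{align*}
The choice of $\theta$ cancels the terms containing $h$. Multiplying by $\theta$, and using $\gamma \geq 2\alpha$ again, we find
\[ (1 + \theta)\E \geq \beta\xi + tr\Big(2 - \frac{\gamma}{\gamma - \alpha}\Big) \geq \beta\xi. \]
Finally, $\beta/(1 + \theta)$ equals $S/2$ in the first case and $\beta\gamma/(\alpha + \gamma)$ in the second.

\subsection{The upper bound}
We return to the original $\beta,\gamma$, and apply \eqref{upper} with $g = \gamma\one_{[\bar{v},1)}$.

If $f = \beta\one_{[v,1)}$, then $F = 0$, and we get $\E \leq \beta\xi$. If $f = \beta\one_{[\bar{u},1)}$, then $F = (\beta + \gamma)\one_{[1 - \xi,1)}$. For $\beta \leq \alpha + \gamma$ we may take $q = S/2 \leq \gamma$, and we get $\E \leq \min\{1 - \alpha,S/2\}\xi$.

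For $\beta \geq \alpha + \gamma$, let $h := \min\{v,\beta\xi/(\alpha + \gamma)\} \geq \xi$, and take
\[ f = (\beta\xi/h)\one_{[v - h,v)} + \beta\one_{[v,1)}, \qquad q = \gamma. \]
Then $\int f = \beta u$ and $F = (\beta\xi/h + \gamma)\one_{[1 - h,1)}$. Hence $\E \leq \max\{\gamma h,\beta\xi - \alpha h\} = \beta\xi - \alpha h$, which is the value in the theorem. \qed

\section{Proof of Theorem \ref{t:B}}\label{s:B}

\subsection{The lower bound}
The term $\lambda = 0$ is trivial. For $\lambda \in (0,1]$, let $\theta := \min\{\lambda/(1 + \lambda),\lambda\beta/S\}$. By hypothesis $\theta S \leq \min\{S/2,\beta\} \leq 1 - \alpha$. Since $\beta \leq \alpha$, the function in Proposition \ref{p:transport} satisfies $R(s) \geq \theta(s + \beta - \alpha)$ for all $s \in [0,\gamma]$. Apply \eqref{transport} at $(x,y) = (0,1)$, and then \eqref{gmass}:
\[ \E \geq \mu(0,1) \geq -\lambda\beta\bar{u} + \theta\int (g + \beta - \alpha) \geq \theta Y - \lambda X. \]

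\subsection{The upper bound}
It suffices to bound $\E$ by the bracket in \eqref{Bformula} for some $\lambda$. We use \eqref{upper}, with $q = 0$ unless stated otherwise.

If $X \geq Y$, the constant functions $f = \beta u$ and $g = \gamma v$ give $F \leq \alpha$, so $\E = 0$. Assume $X < Y$, and let $y_{1} := 1 - Y/S \in [0,1)$. The functions
\[ f = \beta\one_{[1 - y_{1},1)}, \qquad g = (\alpha - \beta)\one_{[0,y_{1})} + \gamma\one_{[y_{1},1)} \]
satisfy $\int g = \gamma v$ and $F \leq \alpha$. Thus $\E \leq (\beta Y/S - X)_{+}$. This is the bracket at $\lambda = 0$ or $\lambda = 1$ if $\gamma \geq \alpha + \beta$, and also if $X \geq \beta Y/S$.

It remains to treat $S < 2\beta$, $Y \leq S/2$ and $X < \min\{1,\beta/S\}Y$. If $\ell \in [1/2,1)$ and $\ell \leq \beta/S$, the bracket at $\lambda = (1 - \ell)/\ell$ equals
\begin{equation}\label{target}
(1 - \ell)(Y - X/\ell).
\end{equation}

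\emph{Case $\sqrt{X/Y} \leq \beta/S$.} Let $\ell := \max\{1/2,\sqrt{X/Y}\}$ and $\sigma := 2X/\ell^{2}$, so that $\sigma \leq 2Y \leq S$. Take
\[ q = Y/2 - \sigma/4, \qquad f(x) = \beta - \sigma(\ell - x)_{+}, \qquad g(y) = \alpha - \beta + 2q + \sigma y. \]
Then $f \geq \beta - S\ell \geq 0$ and $q \leq g \leq \alpha - \beta + 2Y \leq \gamma$. Moreover $\int f = \beta u$, $\int g = \gamma v$, and $F(z) \leq \alpha + 2q + \sigma(z - \ell)$. Hence
\[ \E \leq q + \sigma(1 - \ell)^{2}/2. \]
If $\ell = \sqrt{X/Y}$, then $q = 0$ and this is $Y(1 - \ell)^{2}$. If $\ell = 1/2$, it is $Y/2 - X$. Both agree with \eqref{target}.

\emph{Case $\sqrt{X/Y} > \beta/S$.} Let $\ell := \beta/S$, so that $\ell^{2}Y < X < \ell Y$. Define
\[ h := \frac{2(Y - X/\ell)}{S(1 - \ell)}, \qquad \sigma := \frac{S}{h}, \qquad x_{0} := \bar{u} - \frac{\ell h}{2}, \qquad y_{0} := 1 - \frac{Y}{S} - \frac{h}{2}. \]
Then $x_{0} + y_{0} + h = 1$. The inequality $X \geq \ell^{2}Y$ gives both $x_{0} \geq 0$ and $h \leq 2Y/S$. The latter implies $y_{0} \geq 0$. Take
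\[ f(x) = \min\{\beta,\sigma(x - x_{0})_{+}\}, \qquad g(y) = \alpha - \beta + \min\{S,\sigma(y - y_{0})_{+}\}. \]
Again $\int f = \beta u$ and $\int g = \gamma v$. Also $F(z) \leq \alpha + (\sigma(z - x_{0} - y_{0}) - \beta)_{+}$. Therefore $\E \leq (S - \beta)^{2}/(2\sigma) = Sh(1 - \ell)^{2}/2$, which equals \eqref{target}. \qed

\section{Proof of Theorem \ref{t:C}}\label{s:C}

Let $f$ be the $\beta$-slope function of $m(\cdot,1)$, and $g$ the $\gamma$-slope function of $\bc$. By \eqref{basic}, $m(x,1) - m(0,1) \geq \beta(x - \bar{u}) - \E$. So Lemma \ref{l:slope}(a), \eqref{gmass} and Proposition \ref{p:star} give
\begin{equation}\label{master}
\int f \geq \beta u - \E, \qquad \int g \geq \gamma v, \qquad \int (\min\{f \star g,1\} - \alpha)_{+} \leq \E,
\end{equation}
as well as $\int \min\{f \star g,1\} - \alpha w \leq \E$. Hence $\omega \leq \E$.

Conversely, let $f,g$ be any competitors in the definition of $\omega$, and write $F_{1} := \min\{f \star g,1\}$. Apply \eqref{upperGeneral} with $q = 0$ and $e = \theta\min\{F_{1},\alpha\}$, where $\theta \in (0,1]$ is the largest number with $\int e \leq \alpha w$. We obtain
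\[ \E \leq \Big(\beta u - \int f\Big)_{+} + \max\Big\{\int F_{1} - \alpha w, \ \int (F_{1} - \alpha)_{+}\Big\}. \]
Taking the infimum gives $\E \leq 2\omega$. \qed

\section{Deducing the corollaries}\label{s:cor}

For the lower bounds, $f,g$ are the functions in \eqref{master}. We write $F := f \star g$, $x_{0} := \inf\{f > 0\}$ and $y_{0} := \inf\{g > 0\}$, with $\inf \emptyset = 1$. For the upper bounds we apply \eqref{upper} with $q = 0$ to explicit functions.

\begin{proof}[Proof of Corollary \ref{c:threshold}]
Suppose that $\E = 0$ and $\xi > 0$. By \eqref{master}, $x_{0} \leq \bar{u}$ and $y_{0} \leq \bar{v}$, so $h := 1 - x_{0} - y_{0} > 0$. Also $F \leq \alpha$ on $[0,1)$. Monotone functions are continuous almost everywhere, so $f(x) + g(1 - x) \leq \alpha$ for almost every $x \in (x_{0},1 - y_{0})$. Integration gives
\begin{equation}\label{fail}
\beta(u - y_{0}) + \gamma(v - x_{0}) \leq \alpha(1 - x_{0} - y_{0}).
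\end{equation}
Hence the second inequality in \eqref{threshold} fails.

Conversely, if $\xi \leq 0$, then $f = \beta\one_{[\bar{u},1)}$ and $g = \gamma\one_{[\bar{v},1)}$ give $F = 0$ and $\E = 0$. Suppose that $\xi > 0$ and the second inequality in \eqref{threshold} fails. Then \eqref{fail} holds for some $x_{0} \in \{0,\bar{u}\}$ and $y_{0} \in \{0,\bar{v}\}$. With $h := 1 - x_{0} - y_{0}$, take
\[ f = \tfrac{\beta(u - y_{0})}{h}\one_{[x_{0},1 - y_{0})} + \beta\one_{[1 - y_{0},1)}, \qquad g = \tfrac{\gamma(v - x_{0})}{h}\one_{[y_{0},1 - x_{0})} + \gamma\one_{[1 - x_{0},1)}. \]
These functions lie in $\Mon_{\beta}$ and $\Mon_{\gamma}$ and have integrals $\beta u$ and $\gamma v$. By \eqref{fail}, $F \leq \alpha$. So $\E = 0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:explicit}(a)]
Choose $\beta' \in [\alpha,\beta]$ and $\gamma' \in [\alpha,\gamma]$ with $\beta' + \gamma' - 2\alpha = \kappa$. The lengths $\beta',\gamma',\kappa$ satisfy the hypothesis of Lemma \ref{l:mix}. So there are random variables $U,V$, uniform on $[0,\beta']$ and $[0,\gamma']$, whose sum is uniform on $[\alpha,\alpha + \kappa]$. Almost surely
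\[ \Leb\{F \geq U + V\} \geq 1 - \Leb\{f < U\} - \Leb\{g < V\}. \]
Since $\alpha + \kappa \leq 1$, the left hand side has mean at most $\E/\kappa$ by \eqref{master}. By monotonicity in $t$, the mean of $\Leb\{f < U\}$ is at most
\[ \frac{1}{\beta}\int_{0}^{\beta}\Leb\{f < t\} \, dt = 1 - \frac{1}{\beta}\int f \leq \bar{u} + \frac{\E}{\beta}. \]
Similarly, the mean of $\Leb\{g < V\}$ is at most $\bar{v}$. Thus $\E/\kappa \geq \xi - \E/\beta$, which is the lower bound.

The functions $\beta\one_{[\bar{u},1)}$ and $\gamma\one_{[\bar{v},1)}$ show that $\E \leq (1 - \alpha)\xi$. Next, let $\sigma := (S - \alpha)/(2\xi)$. The numbers $x_{1} := \bar{u} - \beta/(2\sigma)$ and $y_{1} := \bar{v} - \gamma/(2\sigma)$ are non-negative by the assumption on $\xi$, and $\sigma(1 - x_{1} - y_{1}) = S \geq \max\{\beta,\gamma\}$. Hence
\[ f(x) = \min\{\beta,\sigma(x - x_{1})_{+}\}, \qquad g(y) = \min\{\gamma,\sigma(y - y_{1})_{+}\} \]
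have integrals $\beta u$ and $\gamma v$, and $F(z) \leq \sigma(z - x_{1} - y_{1})_{+}$. So $\E \leq (S - \alpha)^{2}/(2\sigma) = (\beta + \gamma - 2\alpha)\xi$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:explicit}(b)]
Weaken the second inequality in \eqref{master} to $\int g \geq \alpha v - \E$. The roles of $(f,u)$ and $(g,v)$ are then symmetric, so we may assume $u \leq v$.

Let $z_{1} := 1 - \E/(1 - \alpha)$ and $h := z_{1} - x_{0} - y_{0}$. By \eqref{master} and monotonicity, $F \leq 1$ on $[0,z_{1})$. Also $x_{0} \leq \bar{u} + \E/\alpha$ and $y_{0} \leq \bar{v} + \E/\alpha$. If $h \leq 0$, it follows that $\E \geq \alpha(1 - \alpha)\xi/2$, which is stronger than the claimed lower bound. Assume $h > 0$, and let $\ell := 1 - \xi/(2u) \in [1/2,1)$. Estimating $F$ along a line segment, we get
\[ \E \geq (1 - \ell)\int_{0}^{h} \big(f(x_{0} + r) + g(y_{0} + \ell(h - r)) - \alpha\big) \, dr. \]
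Since $f,g \leq \alpha$,
\[ \int_{x_{0}}^{x_{0} + h} f \geq \alpha u - \alpha y_{0} - \frac{\E}{1 - \alpha}, \qquad \int_{y_{0}}^{y_{0} + \ell h}(\alpha - g) \leq \alpha\bar{v} - \alpha y_{0} + \E. \]
Using $u - \bar{v}/\ell = \xi/(2\ell) \geq \xi/2$, we conclude that
\[ \E \geq \frac{\xi}{2u}\Big(\frac{\alpha\xi}{2} - \frac{3\E}{1 - \alpha}\Big). \]
This rearranges to the lower bound.

For $q = 0$, $\int f = \alpha u$ and $\int g = \alpha v$, the bound \eqref{upper} is also symmetric. So assume $u \leq v < 1$, and note that $\nu - \xi = \bar{v}$. If $u \leq 1/2$, let $\ell := \sqrt{\bar{v}/u}$ and take
\[ f(x) = 2\alpha ux, \qquad g(y) = \alpha - 2\alpha u(\ell - y)_{+}. \]
Then $F(z) \leq \alpha + 2\alpha u(z - \ell)$, so $\E \leq \alpha(\sqrt{u} - \sqrt{\bar{v}})^{2} \leq \alpha\xi^{2}/(4\bar{v})$. If $u > 1/2$, let $\ell_{1} := \sqrt{2\bar{u}}$ and $\ell_{2} := \sqrt{2\bar{v}} \leq \ell_{1} < 1$, and take
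\[ f(x) = \alpha - \alpha(\ell_{1} - x)_{+}, \qquad g(y) = \alpha - \alpha(\ell_{2} - y)_{+}. \]
Then $F(z) \leq \alpha(2 - \ell_{1} - \ell_{2} + z)$, so $\E \leq \alpha(2 - \ell_{1} - \ell_{2})^{2}/2$. Since
\[ 2 - \ell_{1} - \ell_{2} = \frac{1 - \ell_{1}^{2}}{1 + \ell_{1}} + \frac{1 - \ell_{2}^{2}}{1 + \ell_{2}} \leq \frac{\xi}{\ell_{2}}, \]
we again obtain $\E \leq \alpha\xi^{2}/(4\bar{v})$.
\end{proof}

\end{document}
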